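\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Pone}{$\mathcal{P}$\xspace}
\newcommand{\Ptwo}{$\mathcal{Q}$\xspace}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\etal}{\emph{et~al.}\xspace}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Short Proof for Discrete Voronoi Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ voters in the plane, player~\Pone chooses $k$ points, player~\Ptwo answers with one point, and every voter goes to the owner of the nearest point. De~Berg and Van~Wordragen proved that \Pone can always win $\bigl(1-20\frac58/k\bigr)n$ voters in this discrete Voronoi game. We give a short, self-contained proof of the slightly stronger bound $\bigl(1-20/(k+1)\bigr)n$. The strategy is a single greedy pass over the midpoints of pairs of voters, and its analysis consists of two elementary facts about disks.
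\end{abstract}

\section{Introduction}

\paragraph{Background and motivation.}
The \emph{one-round discrete Voronoi game}~\cite{BBD} models two companies competing for customers, or a coalition of parties facing a challenger. We consider its planar version with a single challenger. A set $V$ of $n$ voters in $\Reals^2$ is given. Player~\Pone selects a set $P$ of at most $k$ points, after which player~\Ptwo selects a point $q\notin P$. A voter is won by~\Ptwo if it is strictly closer to $q$ than to every point of~$P$, and by~\Pone otherwise. Distances are Euclidean. The question is how many voters \Pone can secure on every voter set, whatever the reply.

\paragraph{Previous work.}
Banik~\etal~\cite{BCMS} limited \Ptwo to $42n/k$ voters. They cover the voters won by \Ptwo with six disks that avoid~$P$, one for each $60^\circ$ sector around~$q$, and they take $P$ to be a weak $\eps$-net for disks of size~$7/\eps$. De~Berg and Van~Wordragen~\cite{BW} lowered the constant from $42$ to $20\frac58$. Their proof builds regions from a compressed quadtree, shows by a long case analysis that $q$ wins voters from at most three blocks, and then adds small $\eps$-nets for convex ranges in seven further cases.

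A second route passes through social choice. In any election with ranked preferences, there are $k$ candidates such that no outsider is preferred to all of them by more than $16n/k$ voters. This is due to Jiang~\etal~\cite{JMW}. The constant was reduced to about $9.82$ by Charikar~\etal~\cite{CLRVW}, and to about $4.91$ with the ideas of Song~\etal~\cite{SNL}; see~\cite{CRW} for a streamlined account. Such bounds carry over to the Voronoi game~\cite{AH}, so they also imply the theorem of De~Berg and Van~Wordragen. Each of these proofs obtains a distribution from the minimax theorem or from Kakutani's fixed-point theorem, rounds it by a probabilistic argument, and recurses on the voters that the rounding serves badly.

\paragraph{Our results.}
In Section~\ref{sec:greedy} we prove that \Pone can limit \Ptwo to $20n/(k+1)$ voters. This implies the $20\frac58$ bound for all $n$ and~$k$, without any general-position assumption. The constant is weaker than those known for elections. What we gain is simplicity: the proof uses no quadtree, equilibrium, probability or recursion, and it relies on no earlier result. Table~\ref{tab:bounds} compares the approaches.

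\begin{table}[t]
\centering
\begin{tabular}{l|l|l}
voters won by \Ptwo & ingredients & reference\\ \hline
$42n/k$ & six sectors, $\eps$-nets for disks & \cite{BCMS}\\
$20\frac58\, n/k$ & quadtree, case analysis, convex $\eps$-nets & \cite{BW}\\
$16n/k$, \ $9.821\ldots n/k$ & minimax theorem, rounding, recursion & \cite{JMW,CLRVW}\\
$4.910\ldots n/k$ & fixed-point theorem, rounding, recursion & \cite{SNL,CRW}\\ \hline
$20n/(k+1)$ & four quadrants, one greedy pass & this paper
\end{tabular}
\caption{Upper bounds on the payoff of a single point of \Ptwo against $k$ points of \Pone.}
\label{tab:bounds}
\end{table}

We follow the plan of Banik~\etal, which is to pierce heavy disks and to cover the voters of \Ptwo by unpierced ones, but we replace their product $7\cdot 6$ by $5\cdot 4$. The greedy rule is that of Jung~\etal~\cite{JKL} (their \textsc{AlphaFairKCenter} with $\alpha=1$), a relative of the density nets of Chan~\etal~\cite{CDG}. The factor~$5$ comes from the classical $60^\circ$ argument, familiar from the Besicovitch covering theorem~\cite[Chapter~2]{Mattila}. Our contribution is to run the rule on \emph{midpoints} of voters, and to observe that one disk centered at such a midpoint takes care of an entire quadrant (Lemma~\ref{lem:quadrant}).

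\section{A greedy strategy for player \Pone}\label{sec:greedy}

All disks are closed and may have radius zero. We assume $n\geq 1$ and $k\geq 20$, since otherwise the claimed bound is trivial.

\paragraph{The algorithm.}
Set $m:=5n/(k+1)$, so that $0<m<n$. Let
\[
C:=\{(a+b)/2 : a,b\in V\},
\]
where $a=b$ is allowed. For $c\in C$, let $D(c)$ be the smallest disk centered at $c$ that contains more than $m$ voters, and let $r(c)$ be its radius. Player~\Pone plays the set $P$ computed by Algorithm~\ref{alg:greedy}.

\begin{algorithm}[h]
\caption{\emph{PierceDisks}$(V,k)$}\label{alg:greedy}
\begin{algorithmic}[1]
\State $P\gets\emptyset$
\For{each $c\in C$, in non-decreasing order of $r(c)$}
  \If{$D(c)$ contains no point of $P$}
    \State Add $c$ to $P$
  \EndIf
\EndFor
\State Return $P$
\end{algorithmic}
\end{algorithm}

When the algorithm ends, every disk $D(c)$ with $c\in C$ contains a point of~$P$. We first check that \Pone stays within budget.

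\begin{lemma}\label{lem:size}
$|P|\leq k$.
\end{lemma}
\begin{proof}
We claim that a voter $v$ lies in at most five of the disks $D(p)$ with $p\in P$. Suppose that $v\in D(p)\cap D(p')$, where $p$ was added to $P$ before~$p'$. Then $r(p)\leq r(p')$ and $p\notin D(p')$, so
\[
\max\bigl(\|v-p\|,\|v-p'\|\bigr)\;\leq\; r(p')\;<\;\|p-p'\|.
\]
Thus $v\notin\{p,p'\}$, and $pp'$ is the strictly longest side of the (possibly flat) triangle $pvp'$. Hence $\angle pvp'>60^\circ$. Among any six rays from $v$, two make an angle of at most~$60^\circ$, and the claim follows.

Each disk $D(p)$ contains more than $m$ voters, so $|P|\cdot m<5n$. In other words, $|P|<k+1$.
\end{proof}

\paragraph{The number of voters player \Ptwo can win.}
The horizontal and vertical lines through a point $q$ define four closed \emph{quadrants} of~$q$. The next lemma is the reason for using midpoints.

\begin{lemma}\label{lem:quadrant}
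Let $W$ be a finite non-empty set of points in one quadrant of~$q$. Then there are $a,b\in W$ such that $W$ lies in the disk with center $c:=(a+b)/2$ and radius $\|c-q\|$.
\end{lemma}
\begin{proof}
After a translation and reflections, $q$ is the origin and all points of $W$ have non-negative coordinates. Let $a$ be a rightmost and $b$ a topmost point of~$W$. Every $v\in W$ satisfies
\[
\|v\|^2 \;=\; v_x^2+v_y^2 \;\leq\; (a_x+b_x)\,v_x+(a_y+b_y)\,v_y \;=\; 2\langle c,v\rangle,
\]
which is equivalent to $\|v-c\|\leq\|c\|$.
\end{proof}

\begin{theorem}\label{thm:main}
For every set $V$ of $n$ voters in $\Reals^2$ and every $k\geq 1$, player~\Pone can place at most $k$ points and win at least
\[
\left(1-\frac{20}{k+1}\right)n\;\geq\;\left(1-\frac{20\frac58}{k}\right)n
\]
voters, no matter which point player~\Ptwo places.
\end{theorem}
\begin{proof}
Let \Pone play the output $P$ of Algorithm~\ref{alg:greedy}, as Lemma~\ref{lem:size} permits, and let $q$ be the reply. Fix a quadrant of $q$, and let $W$ be the set of voters in it that \Ptwo wins. It suffices to show that $|W|\leq m$, because then \Ptwo wins at most $4m=20n/(k+1)$ voters in total.

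Assume $W\neq\emptyset$. Lemma~\ref{lem:quadrant} gives voters $a,b\in W$ and a disk $D\supseteq W$ with center $c=(a+b)/2\in C$ and radius $\|c-q\|$. The points that are strictly closer to $q$ than to every point of $P$ form an intersection of open half-planes. This convex set contains $a$ and $b$, so it contains~$c$. Hence $D$ contains no point of~$P$. The concentric disk $D(c)$ does contain a point of~$P$, so $D$ is strictly smaller than~$D(c)$. By the minimality of $D(c)$, the disk $D$ contains at most $m$ voters. Thus $|W|\leq m$.
\end{proof}

\section{Conclusion}

A greedy pass over the midpoints of the voters is enough to recover, and slightly sharpen, the $20\frac58$ bound of De~Berg and Van~Wordragen. Their separate results for small $k$ and for the $L_1$-metric are not treated here. A direct implementation of our strategy takes $O(n^3)$ time, whereas their basic quadtree strategy, which has constant~$39$, takes $O(n\log n)$ time. Two questions remain. Can the greedy strategy be implemented in near-linear time? And can an equally elementary argument match the constants known for general elections?

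\end{document}
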